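\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,a4wide,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\renewcommand{\div}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title[Reaction-diffusion systems with transport noise and control of mass]{Reaction-diffusion systems with transport noise and control of mass: Global well-posedness and sharp thresholds for blow-up}
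\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic reaction-diffusion systems, transport noise, superlinear diffusion, triangular structure, mass control, Brusselator, blow-up.}
\subjclass[2020]{Primary: 35K57, Secondary: 60H15, 35B44}

\begin{abstract}
We study nonnegative solutions of reaction-diffusion systems on the $d$-dimensional torus with H\"older continuous transport noise and superlinear multiplicative noise. We prove that triangular systems of polynomial growth are globally well-posed in every dimension, under a bound on the multiplicative noise whose constant is optimal. For the Brusselator this constant is $1/(d-1)$: solutions are global up to and including it, and can blow up above it. The previous result required $d\leq 3$ and had the constant $1/5$ for $d=3$. We also treat quadratic systems with mass control and incompressible transport noise. They are globally well-posed if $d\leq2$, and in every dimension if all species are advected by the same field. With species-dependent transport they can blow up in every dimension $d\geq3$. These results answer two problems posed by Agresti and Veraar.
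\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask when the nonnegative solutions of
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\dd u_i-\div(a_i\nabla u_i)\,\dd t&=f_i(\cdot,u)\,\dd t+\sum_{n\geq1}\big[(b_{n,i}\cdot\nabla)u_i+g_{n,i}(\cdot,u)\big]\,\dd w^n_t,\\
u_i(0)&=u_{0,i},
\end{aligned}\right.
\end{equation}
on the torus $\T^d$ exist for all time. Here $i\in\{1,\dots,\ell\}$, the $w^n$ are independent standard Brownian motions, and $f$ and $g$ grow at most like $|u|^h$ and $|u|^{(h+1)/2}$. The transport coefficients $b_{n,i}$ are only H\"older continuous in space, as in Kraichnan's model of turbulent advection. The precise hypotheses are in Assumption \ref{ass:main}.

Agresti and Veraar constructed a unique maximal solution $(u,\sigma)$ of \eqref{eq:system} in \cite{AV23}. We call it \emph{global} if $\sigma=\infty$ a.s., and this is what global well-posedness means below. In \cite{AV24} they proved global well-posedness for dissipative systems and for two weakly dissipative ones: the Lotka-Volterra system for $d\leq4$ and the Brusselator for $d\leq3$. They left open two classes that are well understood without noise \cite[Subsection 1.4]{AV24}:
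\begin{itemize}
\item triangular systems;
\item quadratic systems with control of mass.
\end{itemize}
We treat both. Let $\nu_i$ be the parabolicity constant of the $i$-th equation, and fix any $\varepsilon\in(0,\min_i\nu_i)$. We measure the size of $g_i=(g_{n,i})_{n\ge1}$ by
\[
N_i(\cdot,y):=\frac12\|g_i(\cdot,y)\|_{\ell^2}^2+\frac{1}{4(\nu_i-\varepsilon)}\Big|\sum_{n\geq1}b_{n,i}\,g_{n,i}(\cdot,y)\Big|^2 .
\]
This is no larger than the quantity used in \cite[Section 4]{AV24}.

\subsection{Triangular systems and the Brusselator}
Our result for general triangular systems is Theorem \ref{t:triangular}. The model case is the Brusselator,
\begin{equation}\label{eq:bruss}
f_1(\cdot,y)=-y_1y_2^2+\alpha_1y_1+\alpha_2y_2+\alpha_0,\qquad f_2(\cdot,y)=y_1y_2^2+\beta_1y_1+\beta_2y_2+\beta_0,
\end{equation}
with bounded coefficients $\alpha_j,\beta_j$. For $\kappa\geq0$, consider the condition that for some $M$ and all $y\in[0,\infty)^2$,
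\begin{equation}\label{eq:brussnoise}
N_1(\cdot,y)\leq M(1+|y|^2)+\kappa\,y_1^2y_2^2,\qquad N_2(\cdot,y)\leq M(1+|y|^2+y_1|y|^3).
\end{equation}

\begin{theorem}[Sharp threshold -- Brusselator]\label{t:bruss}
Let $d\geq1$.
\begin{enumerate}[{\rm(1)}]
\item Let $(d-1)\kappa\leq1$. Suppose that Assumption \ref{ass:main} holds with $h=3$, and that \eqref{eq:bruss} and \eqref{eq:brussnoise} hold. Let $q\geq d$ and $q>2$. Then the solution of \eqref{eq:system} is global for every nonnegative $u_0\in L^0_{\F_0}(\Omega;L^q(\T^d;\R^2))$.
\item Let $(d-1)\kappa>1$, $a_i=I$, $b=0$ and $\alpha_j=\beta_j=0$. Then there are a constant positive initial datum and a coefficient $g$, satisfying Assumption \ref{ass:main} with $h=3$ and \eqref{eq:brussnoise}, such that $\P(\sigma<\infty)>0$.
\end{enumerate}
\end{theorem}

Part (1) was known for $d=3$ with $\kappa=\frac15$, and for $d\leq2$ with $\kappa<1$ \cite[Theorems 1.2, 4.9 and 4.11]{AV24}. Thus the optimal constant in three dimensions is $\frac12$. The coefficient $g$ in part (2) depends on $(t,\omega,x)$, as is allowed in part (1) and in \cite[Theorems 4.9 and 4.11]{AV24}.

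\subsection{Quadratic systems}
Here we assume only a bound on the sum of the reactions. The main example is the reversible reaction $A+B\rightleftharpoons C+D$. The following is a special case of Theorems \ref{t:quadratic} and \ref{t:quadblow}.

\begin{theorem}[Quadratic systems with mass control]\label{t:quadintro}
Suppose that Assumption \ref{ass:main} holds with $h=2$, that the $a_i$ are constant multiples of the identity, and that $\div b_{n,i}=0$. Suppose that for all $y\in[0,\infty)^\ell$,
\[
\textstyle\sum_if_i(\cdot,y)\leq M(1+|y|),\qquad \|\sum_ig_i(\cdot,y)\|_{\ell^2}\leq M(1+|y|).
\]
\begin{enumerate}[{\rm(1)}]
\item If $d\leq2$, or if $b_{n,i}$ does not depend on $i$, then the solution given by Theorem \ref{t:local} is global.
\item For every $d\geq3$ there is such a system, with constant $b_{n,i}$, $g=0$ and $\sum_if_i=0$, and a constant initial datum for which $\P(\sigma<\infty)>0$.
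\end{enumerate}
\end{theorem}

\subsection{Comparison to the literature}
For deterministic triangular systems see \cite{P10}. The closest stochastic result after \cite{AV24} is due to Milesis and Salins \cite{MS26}. They prove global existence for triangular systems in all dimensions, with $g$ of linear growth and without transport noise. Their setting includes bounded domains and noise that is not of trace class, which we do not consider.

Our Lyapunov functions extend to real exponents the polynomial functionals of Malham and Xin \cite{MX98}, Kouachi \cite{Ko01}, and Fitzgibbon, Morgan, Tang and Yin \cite{FMTY21}. We write them as log-normal averages, and the real exponent is what allows us to reach the optimal constant. The energy estimates of Section \ref{s:prelim} follow the scheme of \cite{AV24}.

Deterministic quadratic systems were settled in \cite{CGV19,FMT20,So18}, and superquadratic counterexamples are given in \cite{PS23}. Leocata and Vovelle \cite{LV24} treated quadratic systems with H\"older continuous multiplicative noise for $d=2$, without transport noise. In \cite{Ag24,AKT26} a suitably chosen transport noise is shown to delay or prevent blow-up with high probability. In contrast, we take the noise as given and obtain almost sure statements.

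As in the deterministic proofs, the key to Theorem \ref{t:quadintro}(1) is a subcritical bound for the total mass. There it comes from H\"older estimates for parabolic equations with measurable coefficients, and such estimates are listed as open for rough transport noise in \cite{ASV25}. We use two explicit supersolutions instead. One of them is a self-similar kernel with an anomalous exponent, of the kind known for fully nonlinear equations \cite{AT10}.

The idea of proving blow-up through a branching argument is due to Mueller and Sowers \cite{MuS93,Mu00}, for scalar equations with space-time white noise. The Brusselator has no comparison principle, and we compensate for this with the classical stabilization by linear noise \cite{Mao94}.

\subsection{Open problems}
All our counterexamples have nonlinearities that depend on $(t,\omega,x)$. We do not know the threshold for the Brusselator when $g$ depends on $y$ alone. In the scalar case this restriction removes the threshold, see Remark \ref{r:AC}. In Theorem \ref{t:triangular} we reach the endpoint in the first equation, and we leave open whether it can be reached in the others.

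\subsection{Notation}
For $y\in[0,\infty)^\ell$ we put $|y|_1=\sum_iy_i$ and $\lb y\rb=1+|y|_1$. We write $H_i,H_{ij}$ for the partial derivatives of a function $H(y)$. Integrals without a domain are over $\T^d=\R^d/\mathbb Z^d$, and functions on $\T^d$ are identified with periodic functions. The constants $c,C>0$ may change from line to line. Conditions on coefficients hold uniformly in $(t,\omega,x)$. For $0<s<T<\infty$ we put $Q_{s,T}=(s,\sigma\wedge T)\times\T^d$, which is empty if $\sigma\le s$.

\subsection{Overview}
\begin{itemize}
\item Section \ref{s:prelim} -- Local theory, Lyapunov functions and a blow-up criterion.
\item Section \ref{s:tri} -- Global existence for triangular systems.
\item Section \ref{s:blow} -- Blow-up above the threshold.
\item Section \ref{s:quad} -- Global existence and blow-up for quadratic systems.
\end{itemize}

\section{Local theory and energy estimates}\label{s:prelim}

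\subsection{A review of the local theory}
The following hypotheses are in force throughout.

\begin{assumption}\label{ass:main}
Let $h>1$. All coefficients are progressively measurable, and for each $i$:
\begin{enumerate}[{\rm(1)}]
\item For some $\gamma\in(0,1)$, the matrix $a_i$ is bounded in $C^\gamma(\T^d;\R^{d\times d})$, and $b_i=(b_{n,i})_{n\geq1}$ is bounded in $C^\gamma(\T^d;\ell^2(\mathbb N;\R^d))$.
\item There is $\nu_i>0$ such that $\xi\cdot a_i\xi-\frac12\sum_n|b_{n,i}\cdot\xi|^2\geq\nu_i|\xi|^2$ for all $\xi\in\R^d$.
\item $f_i(\cdot,0)$ and $\|g_i(\cdot,0)\|_{\ell^2}$ are bounded, and for $y,y'\in\R^\ell$,
\begin{align*}
|f_i(\cdot,y)-f_i(\cdot,y')|&\leq C(1+|y|+|y'|)^{h-1}|y-y'|,\\
\|g_i(\cdot,y)-g_i(\cdot,y')\|_{\ell^2}&\leq C(1+|y|+|y'|)^{\frac{h-1}2}|y-y'|.
\end{align*}
\item If $y\in[0,\infty)^\ell$ and $y_i=0$, then $f_i(\cdot,y)\geq0$ and $g_i(\cdot,y)=0$.
\end{enumerate}
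\end{assumption}

In particular, for $y\in[0,\infty)^\ell$,
\begin{equation}\label{eq:growth}
|f_i(\cdot,y)|\leq C\lb y\rb^h,\qquad N_i(\cdot,y)\leq Cy_i^2\lb y\rb^{h-1}.
\end{equation}

We use the following results of \cite{AV23}, as recalled in \cite[Theorems 2.4 and 2.5(1), Proposition 2.6]{AV24}.

\begin{theorem}[Local existence, positivity and blow-up]\label{t:local}
Let $q>2$ and $q\geq\frac{d\vee2}{2}(h-1)$, and let $u_0\in L^0_{\F_0}(\Omega;L^q(\T^d;\R^\ell))$ be nonnegative. Then \eqref{eq:system} has a unique maximal solution $(u,\sigma)$ in the sense of \cite[Definition 2.3]{AV24}, and $\sigma>0$ a.s. Almost surely, $u$ is nonnegative and locally H\"older continuous on $(0,\sigma)\times\T^d$, and $u\in L^2_{\rm loc}(0,\sigma;H^1)$. For $m>q$ and $0<s<T<\infty$,
\begin{equation}\label{eq:criterion}
\P\Big(s<\sigma<T,\ \sup_{t\in[s,\sigma)}\|u(t)\|_{L^m}<\infty\Big)=0.
\end{equation}
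\end{theorem}

To obtain this form, apply the cited results with $h$ replaced by $1+2q/(d\vee2)$, with their parameter $\delta>1$ close to $1$ and their parameter $p$ large. For $d=1$, add a dummy variable. From now on $(u,\sigma)$ denotes this solution. Our global existence proofs use it only at positive times, so they also apply to the critical Besov data of \cite{AV23}.

\subsection{Lyapunov functions}
Let $H\in C^2([0,\infty)^\ell)$, and put $\Sigma_i=((b_{n,i}\cdot\nabla)u_i+g_{n,i}(\cdot,u))_{n\geq1}$. It\^o's formula, justified by mollification in $x$, gives on $[s,\sigma)$
\[
\dd\int H(u)\,\dd x=\int\D_H\,\dd x\,\dd t+\dd\mathcal M,
\]
where $\mathcal M$ is a continuous local martingale and
\[
\D_H=\sum_iH_i(u)f_i(\cdot,u)+\sum_{i,j}H_{ij}(u)\Big(\frac12(\Sigma_i,\Sigma_j)_{\ell^2}-\nabla u_j\cdot a_i\nabla u_i\Big).
\]
Here and below we localize with stopping times increasing to $\sigma$, up to which $u$ is bounded in $L^\infty$ and in $L^2(H^1)$. By Assumption \ref{ass:main}(2) and Young's inequality,
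\begin{equation}\label{eq:diag}
\tfrac12\|\Sigma_i\|_{\ell^2}^2-\nabla u_i\cdot a_i\nabla u_i\leq-\varepsilon|\nabla u_i|^2+N_i(\cdot,u).
\end{equation}

The next lemma gives functions for which the terms with $i\neq j$ are negligible. It is important that $C_0$ does not depend on the weights $\lambda_i$.

\begin{lemma}[Log-normal Lyapunov functions]\label{l:lyap}
Let $m>1$ and $\delta>0$. There is $C_0\geq1$ such that for all $\lambda_1,\dots,\lambda_\ell\geq1$ there is a function $H\geq1$ in $C^2([0,\infty)^\ell)$ with the following properties, where $W=1+\sum_i\lambda_iy_i$.
\begin{enumerate}[{\rm(a)}]
\item $H/W^m$, $H_i/(\lambda_iW^{m-1})$ and $H_{ii}/(\lambda_i^2W^{m-2})$ take values in $[C_0^{-1},C_0]$.
\item $y_iH_{ii}\leq(m-1)H_i$.
\item $\D_H\leq-\frac\varepsilon2\sum_iH_{ii}|\nabla u_i|^2+\sum_i\big[H_if_i+(1+\delta)H_{ii}N_i\big]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta>1$. On an auxiliary probability space with expectation $\mathbf E$, take independent $\xi_1,\dots,\xi_\ell$ such that $\log\xi_i$ is a centered Gaussian of variance $\log\theta$. Put
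\[
X_i=\lambda_i\xi_iy_i,\qquad H(y)=\mathbf E\Big(1+\sum_iX_i\Big)^m.
\]
The quotient $(1+\sum_iX_i)/W$ lies between $1\wedge\min_i\xi_i$ and $1\vee\max_i\xi_i$. These variables have moments of all real orders, so (a) holds with $C_0=C_0(\theta,m,\ell)$. Property (b) follows from $X_i\leq1+\sum_kX_k$.

For (c), fix $i\neq j$. Put $Y=1+\sum_{k\neq i,j}X_k$ and
\[
P=\theta X_i+\theta X_j+Y,\qquad P_i=\theta^2X_i+X_j+Y,\qquad P_j=X_i+\theta^2X_j+Y.
\]
The Gaussian shift formula $\mathbf E[\xi_i^k\phi(\xi_i)]=\theta^{k^2/2}\,\mathbf E\phi(\theta^k\xi_i)$ yields
\[
H_{ij}=m(m-1)\lambda_i\lambda_j\,\theta\,\mathbf EP^{m-2},\qquad H_{ii}=m(m-1)\lambda_i^2\,\theta^2\,\mathbf EP_i^{m-2},
\]
and likewise for $H_{jj}$. We have $P^2\leq P_iP_j$ by the Cauchy-Schwarz inequality, and $P_i,P_j\leq\theta P$. Hence $P^{m-2}\leq\theta^{(2-m)_+}(P_iP_j)^{(m-2)/2}$, and therefore
\[
0\leq H_{ij}\leq\eta\sqrt{H_{ii}H_{jj}},\qquad \eta=\theta^{-\min\{1,m-1\}}.
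\]
Thus the terms of $\D_H$ with $i\neq j$ add up to at most $C\eta\sum_iH_{ii}(|\nabla u_i|^2+N_i)$, where $C$ depends only on $\ell$, $a$ and $b$. Choose $\theta$ so that $C\eta\leq\min\{\varepsilon/2,\delta\}$, and use \eqref{eq:diag}.
\end{proof}

For these functions $|\nabla\sqrt{H(u)}|^2\leq C\lb u\rb^{m-2}|\nabla u|^2$. Taking $\lambda_i=\delta=1$ and using \eqref{eq:growth}, we find for each $m>1$ a function $H\eqsim\lb y\rb^m$ such that
\begin{equation}\label{eq:crude}
\D_H\leq-c\lb u\rb^{m-2}|\nabla u|^2+C\lb u\rb^{m+h-1}.
\end{equation}

\subsection{A blow-up criterion}

\begin{lemma}[Energy estimate]\label{l:energy}
Let $H\geq1$ be in $C^2([0,\infty)^\ell)$, and put $\varphi=\sqrt{H(u)}$. Suppose that on $(s,\sigma\wedge T)$,
\[
\int\D_H\,\dd x\leq-c\|\nabla\varphi\|_{L^2}^2+\int V\varphi^2\,\dd x+B,
\]
where $V,B\geq0$ are progressively measurable, and $V\in L^{(d+2)/2}(Q_{s,T})$ and $B\in L^1(s,\sigma\wedge T)$ a.s. Then a.s.
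\[
H(u)\in L^\infty(s,\sigma\wedge T;L^1(\T^d))\cap L^{1+2/d}(Q_{s,T}).
\]
\end{lemma}

\begin{proof}
We use the Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
\|\varphi\|_{L^{2(d+2)/d}}\leq C\|\varphi\|_{L^2}^{2/(d+2)}\|\varphi\|_{H^1}^{d/(d+2)}.
\end{equation}
Together with the inequalities of H\"older and Young, it gives
\[
\dd\|\varphi\|_{L^2}^2+\tfrac c2\|\varphi\|_{H^1}^2\,\dd t\leq(A\|\varphi\|_{L^2}^2+B)\,\dd t+\dd\mathcal M,\qquad A=C\big(1+\|V\|_{L^{(d+2)/2}}^{(d+2)/2}\big).
\]
Restrict to the event $\{\sigma>s,\ \|u(s)\|_{L^\infty}\leq n\}$, and stop when $\int_s^t(A+B)$ reaches $n$. Then
\[
e^{-\int_s^tA}\|\varphi(t)\|_{L^2}^2+\frac c2e^{-n}\int_s^t\|\varphi\|_{H^1}^2\,\dd r
\]
is dominated by a nonnegative local martingale with bounded initial value. By the maximal inequality it is a.s.\ bounded. Letting $n\to\infty$ gives $\varphi\in L^\infty(L^2)\cap L^2(H^1)$ a.s. Now apply \eqref{eq:GN} once more.
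\end{proof}

\begin{proposition}[Blow-up criterion]\label{p:serrin}
If $\lb u\rb^{h-1}\in L^{(d+2)/2}(Q_{s,T})$ a.s.\ for all $0<s<T<\infty$, then $\sigma=\infty$ a.s.
\end{proposition}

\begin{proof}
Take $m>q$ in \eqref{eq:crude}, and apply Lemma \ref{l:energy} with $V=C\lb u\rb^{h-1}$. Then \eqref{eq:criterion} gives $\P(s<\sigma<T)=0$. Let $s\downarrow0$ and $T\uparrow\infty$.
\end{proof}

\section{Global existence and uniqueness for triangular systems}\label{s:tri}

In the following condition, $D_i$ is the dissipation available in the $i$-th equation.

\begin{assumption}[Triangular structure]\label{ass:tri}
There are constants $M,\kappa_1,\dots,\kappa_\ell\geq0$ and functions $D_i(t,\omega,x,y)\geq0$ such that for all $i$ and all $y\in[0,\infty)^\ell$,
\begin{align}
f_i&\leq-D_i+M\sum_{j<i}D_j+M\lb y\rb,\label{eq:trif}\\
N_i&\leq\kappa_iy_iD_i+M\lb y\rb\sum_{j<i}D_j+M\lb y\rb^2.\label{eq:trig}
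\end{align}
\end{assumption}

Condition \eqref{eq:trif} includes the usual triangular structure. Indeed, suppose that $(Rf)_i\leq C\lb y\rb$ for all $i$, where $R$ is a lower triangular matrix with positive diagonal. Normalize the diagonal to be $1$ and put $D_i=C\lb y\rb-(Rf)_i$. Then \eqref{eq:trif} holds, because $R^{-1}$ is lower triangular with unit diagonal.

\begin{theorem}[Global well-posedness -- Triangular systems]\label{t:triangular}
Suppose that Assumption \ref{ass:tri} holds, and put $\zeta=\frac d2(h-1)$. If
\[
\kappa_1(\zeta-1)\leq1\qquad\text{and}\qquad\kappa_i(\zeta-1)<1\ \text{ for } i\geq2,
\]
then the solution is global.
\end{theorem}

There is no restriction on the $\kappa_i$ if $\zeta\leq1$. If $g$ grows linearly, we can take $\kappa_i=0$, so the theorem then applies to every triangular system, for all $d$ and $h$. The proof is given in Subsection \ref{ss:prooftri}.

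\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{t:bruss}(1)]
Here $\zeta=d$. Take $D_1=y_1y_2^2$, $D_2=0$, $\kappa_1=\kappa$ and $\kappa_2=0$. Only \eqref{eq:trig} for $i=2$ needs an argument. If $y_1\leq y_2$, then $y_1|y|^3\leq C\lb y\rb D_1$, and we use \eqref{eq:brussnoise}. If $y_2\leq y_1$, then \eqref{eq:growth} gives $N_2\leq C(y_2^2+y_1^2y_2^2)\leq C(\lb y\rb^2+\lb y\rb D_1)$.
\end{proof}

\begin{example}[Lotka-Volterra]
Let $f_1=\lambda_1y_1-\chi_{11}y_1^2-\chi_{12}y_1y_2$ and $f_2=\lambda_2y_2-\chi_{22}y_2^2+\chi_{21}y_1y_2$, with constants $\chi_{ij}\geq0$ and $\chi_{12}>0$. Then \eqref{eq:trif} holds with $D_1=\chi_{11}y_1^2+\chi_{12}y_1y_2$ and $D_2=\chi_{22}y_2^2$. For $h=2$, solutions are therefore global in every dimension, provided \eqref{eq:trig} holds with $(d-2)\kappa_1\leq2$ and $(d-2)\kappa_2<2$.
\end{example}

\begin{example}[Scalar equations]\label{ex:scalar}
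For $\ell=1$ and $\zeta>1$, the hypotheses of Theorem \ref{t:triangular} amount to
\[
\frac{yf(\cdot,y)}{\zeta-1}+N_1(\cdot,y)\leq M(1+y^2),\qquad y\geq0.
\]
This is the pointwise form of the coercivity condition in \cite[Theorem 3.2]{AV24}, with the exponent $\zeta\vee2$ required there replaced by $\zeta$. By Theorem \ref{t:blow}, it cannot be lowered further.
\end{example}

\begin{remark}[Allen-Cahn equation]\label{r:AC}
Let $\ell=1$, let $f$ and $g$ depend only on $y$, and let $yf(y)\leq M(1+y^2)$. Then a standard comparison argument removes all restrictions on the size of $g$. Let $X^\pm$ solve $\dd X=f(X)\,\dd t+\sum_ng_n(X)\,\dd w^n$ with $X^\pm_s=\pm\|u(s)\|_{L^\infty}$. These processes do not explode, since a smooth positive function equal to $|y|$ for $|y|\geq1$ is a Lyapunov function. They also solve \eqref{eq:system}. Apply It\^o's formula to $\int(u-X^+)_+^3$ and $\int(X^--u)_+^3$, stopped while $u$ and $X^\pm$ are bounded. Gronwall's lemma gives $X^-\leq u\leq X^+$, so $u$ is global by \eqref{eq:criterion}. No sign condition is used. In particular, \cite[Theorem 1.1]{AV24}, which concerns $f=y-y^3$ and $g_n=\theta_ny^2$, holds without the hypotheses $\|\theta\|_{\ell^2}\leq1$ and $\div b_n=0$.
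\end{remark}

\subsection{Proof of Theorem \ref{t:triangular}}\label{ss:prooftri}
If $\zeta\leq1$, we increase $h$ so that $\zeta>1$ and $\kappa_i(\zeta-1)<1$ for all $i$. Thus we may assume $\zeta>1$. Note that
\begin{equation}\label{eq:exponents}
\zeta\big(1+\tfrac2d\big)=\zeta+h-1=\tfrac{d+2}2(h-1).
\end{equation}
Fix $0<s<T<\infty$.

\emph{Step 1: For each $m\in(1,\zeta]$ there is $H\eqsim\lb y\rb^m$ such that}
\begin{equation}\label{eq:main}
\D_H\leq-c\big|\nabla\sqrt{H(u)}\big|^2+C\big(1+\one_{\{m=\zeta\}}u_1^{h-1}\big)H(u).
\end{equation}
Let $J=\{i:\kappa_i(m-1)<1\}$. Only $i=1$ can lie outside $J$, and only if $m=\zeta$. Choose $\delta\in(0,\frac12)$ such that $(1+\delta)\kappa_i(m-1)\leq1-\delta$ for $i\in J$, and let $C_0$ be as in Lemma \ref{l:lyap}. Put
\[
\lambda_\ell=1,\qquad\lambda_j=\Lambda\lambda_{j+1}^2\ \text{ for }j<\ell,\qquad\Lambda=\max\{1,3\ell MC_0^2/\delta\},
\]
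and let $H$ be the corresponding function. By \eqref{eq:trif} and \eqref{eq:trig}, the last sum in Lemma \ref{l:lyap}(c) is at most
\[
\sum_i\big[(1+\delta)\kappa_iy_iH_{ii}-H_i\big]D_i+M\sum_{i}\sum_{j<i}\big(H_i+2\lb y\rb H_{ii}\big)D_j+CH .
\]
Since $\lb y\rb\leq W$, property (a) gives for $j<i$
\[
H_i+2\lb y\rb H_{ii}\leq3C_0\lambda_i^2W^{m-1}\leq3C_0^2\Lambda^{-1}H_j.
\]
Hence the middle term is at most $\delta\sum_jH_jD_j$. For $i\in J$, the square bracket is at most $-\delta H_i$ by (b). This proves \eqref{eq:main} if $1\in J$.

If $1\notin J$, we use $y_1H_{11}\leq C_0^2\lambda_1y_1W^{-1}H_1$. It shows that the first bracket is at most $-\delta H_1$ unless $\lb y\rb\leq Cy_1$. In that case $D_1\leq M\lb y\rb-f_1\leq C\lb y\rb^h$ gives $y_1H_{11}D_1\leq Cy_1^{h-1}H$. So \eqref{eq:main} holds again.

\emph{Step 2: Subcritical bounds.} Apply Lemma \ref{l:energy} to \eqref{eq:main} with $m<\zeta$. By \eqref{eq:exponents}, $\lb u\rb\in L^r(Q_{s,T})$ a.s.\ for all $r<\zeta+h-1$.

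\emph{Step 3: The critical bound for $u_1$.} Take $H(y)=(1+y_1)^\zeta$. By \eqref{eq:trig} and \eqref{eq:growth},
\[
N_1\leq\kappa_1y_1D_1+\min\{M\lb y\rb^2,Cy_1^2\lb y\rb^{h-1}\}\leq\kappa_1y_1D_1+Cy_1\lb y\rb^{(h+1)/2}.
\]
Moreover $\kappa_1y_1H_{11}\leq\kappa_1(\zeta-1)H_1\leq H_1$. Therefore \eqref{eq:diag} and \eqref{eq:trif} give
\[
\D_H\leq-\varepsilon H_{11}|\nabla u_1|^2+H_1f_1+H_{11}N_1\leq-c\big|\nabla\sqrt{H(u)}\big|^2+C\lb u\rb^{\zeta+(h-1)/2}.
\]
The last term is in $L^1(Q_{s,T})$ by Step 2. Lemma \ref{l:energy} and \eqref{eq:exponents} yield $u_1^{h-1}\in L^{(d+2)/2}(Q_{s,T})$ a.s.

\emph{Step 4: Conclusion.} By Step 3, Lemma \ref{l:energy} applies to \eqref{eq:main} with $m=\zeta$. It gives $\lb u\rb^{h-1}\in L^{(d+2)/2}(Q_{s,T})$ a.s., and Proposition \ref{p:serrin} completes the proof.\qed

\section{Blow-up above the threshold}\label{s:blow}

In this section $a_i=I$ and $b=0$. We treat two cases together:
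\begin{enumerate}[(A)]
\item $\ell=1$, $h>1$, $f(y)=-|y|^{h-1}y$ and $\Theta(y)=\sqrt{2\kappa}\,y^{(h+1)/2}$;
\item $\ell=2$, $h=3$, $f(y)=(-y_1y_2^2,y_1y_2^2)$ and $\Theta(y)=\sqrt{2\kappa}\,y_1y_2$.
\end{enumerate}
Put $\beta=\frac{h-1}2$, $\zeta=d\beta$ and $y_*=(1,\dots,1)$.

\begin{theorem}[Optimality of the constant]\label{t:blow}
Suppose that $\kappa(\zeta-1)>1$. In both cases there are a constant positive initial datum and a coefficient $g$ satisfying Assumption \ref{ass:main} such that
\[
\|g_i(\cdot,y)\|_{\ell^2}\leq\Theta(y)\quad\text{for all }i\text{ and }y\in[0,\infty)^\ell,
\]
and $\P(\sigma<\infty)>0$.
\end{theorem}

Case (B) is Theorem \ref{t:bruss}(2). The mechanism is as follows. Without diffusion, the solution can grow by a factor $L$ with probability of order $L^{-m}$, for some $m<\zeta$. Such growth shrinks the natural length scale by the factor $L^{-\beta}$, which makes room for about $L^\zeta$ independent new attempts.

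\subsection{The equation without diffusion}
Fix $\kappa'<\kappa$ such that $m:=1+1/\kappa'<\zeta$, and put $S(y)=\sqrt{\kappa'/\kappa}\,\Theta(y)e_1\in\R^\ell$.

\begin{lemma}\label{l:sde}
Let $\dd X=f(X)\,\dd t+S(X)\,\dd B$ and $X_0=y_*$, where $B$ is a real Brownian motion. There is $c_0>0$ such that for all $L\geq2$, the process $X$ reaches the ray $[L,\infty)y_*$ before leaving $(0,\infty)^\ell$ with probability at least $c_0L^{-m}$.
\end{lemma}

\begin{proof}
In the time $\dd s=X_\ell^{h-1}\,\dd t$ we have $X_1(s)=\exp(\sqrt{2\kappa'}\,\widetilde B_s-(1+\kappa')s)$ for a Brownian motion $\widetilde B$. Then $X_1^m$ is a martingale that tends to $0$. So the time $\varrho$ at which $X_1$ reaches $2L$ is finite with probability $(2L)^{-m}$. This settles case (A).

In case (B) we have $X_2(s)=1+\int_0^sX_1$. Conditioning on $\varrho<\infty$ amounts to a change of measure with density $X_1^m$. Under the conditioned law, $X_1$ has drift $(1+2\kappa')X_1$ up to $\varrho$, so
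\[
(1+2\kappa')\,\E\Big[\int_0^\varrho X_1\,\dd s\ \Big|\ \varrho<\infty\Big]\leq2L-1.
\]
By Markov's inequality, $X_2(\varrho)\leq2L$ with conditional probability at least $2\kappa'/(1+2\kappa')$. Independently of this, $X_1\geq L$ on $[\varrho,\varrho+1]$ with a positive probability that does not depend on $L$.

Suppose that both events occur. Since $X_2$ increases and $X_1\to0$, the two components meet at or after time $\varrho$. They meet at a level at least $L$, because $X_1\geq L$ on $[\varrho,\varrho+1]$ and $X_2\geq L$ from time $\varrho+1$ on.
\end{proof}

\subsection{A single attempt}
Choose $L\geq2$ such that $c_0L^{-m}>p_0:=(16d)^dL^{-\zeta}$. There are $T<\infty$ and a compact subset of $(0,\infty)^\ell$ such that, with probability greater than $p_0$, the process $X$ reaches the ray before time $T$ without leaving this set. We multiply $S$ by a cutoff in $C_c^\infty((0,\infty)^\ell;[0,1])$ that equals $1$ on this set, and keep the name $S$.

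For $c\in[0,1]$, let $X^c$ solve
\[
\dd X^c=f(X^c)\,\dd t+cS(X^c)\,\dd B,\qquad X^c_0=y_*.
\]
Outside the support of $S$ these processes follow the flow of $f$, which preserves $(0,\infty)^\ell$ and does not explode. Hence up to time $T$ they all stay in a deterministic compact set $\mathcal K\subset(0,\infty)^\ell$. By the smooth dependence of SDEs on parameters \cite[Section 4.6]{Ku90}, we may assume that $X^c_t$, $\partial_cX^c_t$ and $\partial_c^2X^c_t$ are continuous in $(t,c)$. Let $\tau>0$ be the first time at which $X^1$ hits the ray, so that $\P(\tau\leq T)>p_0$.

Put $A=2+\max_{\mathcal K}|y|_1$. Let $C_f-1$ be the Lipschitz constant of $f$ on $\{y\geq0:|y|_1\leq A\}$, and let $B'$ be a second, independent Brownian motion. The event of \emph{success} is
\[
\mathcal E=\Big\{\tau\leq T,\quad e^{\Lambda B'_\tau-\Lambda^2\tau/2}\leq\tfrac12e^{-C_fT},\quad\sup_{t\leq\tau,\ c\in[0,1]}\big(|B'_t|+|\partial_cX^c_t|+|\partial_c^2X^c_t|\big)\leq N\Big\}.
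\]
We choose first $\Lambda$ and then $N$ so large that $p:=\P(\mathcal E)>p_0$.

Since $|S_i|<\Theta$ on $\mathcal K$, there is $\eta'\in(0,\frac14)$ such that
\begin{equation}\label{eq:room}
\bar y\in\mathcal K,\ |y-\bar y|\leq2\eta'\quad\Longrightarrow\quad y\in(0,\infty)^\ell\ \text{ and }\ S_i(\bar y)^2+4\Lambda^2\eta'^2\leq\Theta(y)^2\ \text{ for all }i.
\end{equation}
Such $y$ satisfy $|y|_1\leq A-1$. Put $\eta=\frac14\eta'e^{-\Lambda N-C_fT}$.

Write $B_r$ for the ball of radius $r$ about $0\in\R^d$. Fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$. Fix $\psi\in C_c^\infty(\R^\ell;[0,1])$ with $\psi(y)=1$ for $|y|\leq\eta'$ and $\psi(y)=0$ for $|y|\geq2\eta'$. For $R\geq1$ define
\[
\chi_R=\chi(\cdot/R),\qquad\bar u(t,x)=X_t^{\chi_R(x)},\qquad G_R(t,x,y)=\chi_R(x)\,\psi(y-\bar u)\,\big(S(\bar u),\ \Lambda(y-\bar u)\big).
\]
The two columns of $G_R$ will multiply $\dd B$ and $\dd B'$. By \eqref{eq:room}, each row has length at most $\Theta(y)$ for $y\geq 0$.

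\begin{lemma}[Reproduction of a flat profile]\label{l:attempt}
There is $R_0$ with the following property for all $R\geq R_0$. Let $U\geq0$ be a continuous weak solution of
\[
\dd U=(\Delta U+f(U))\,\dd t+G_R(\cdot,U)\,\dd(B,B')
\]
on $\overline{B_{4R}}$, up to a stopping time $\tau'\leq\tau\wedge T$. Suppose that $|U|_1\leq R$ and $|U(0)-y_*|\leq\eta$ there. Then a.s.\ on $\mathcal E\cap\{\tau'=\tau\}$ we have $|U(\tau)-X^1_\tau|\leq\eta$ on $B_R$.
\end{lemma}

\begin{proof}
Let $\tau_1$ be the minimum of $\tau'$ and the first time at which $\max_{\overline{B_{2R}}}|U-\bar u|=\eta'$. We work on $[0,\tau_1]$. The function $\Psi=e^{(d+1)t}\cosh|x|$ satisfies $\partial_t\Psi\geq\Delta\Psi+|\nabla\Psi|$.

There is no noise in the annulus $2R<|x|<4R$, and $\sum_if_i\leq0$. So $|U|_1$ is a subsolution of the heat equation there. It is at most $A-1$ initially and on the inner boundary, and at most $R$ on the outer boundary. Hence $|U|_1\leq A-1+R\Psi/\cosh(4R)$ in the annulus. For large $R$ it follows that $|U|_1\leq A$ on $B_{3R}$.

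Put $E=\exp(\Lambda\chi_RB'_t-\frac12\Lambda^2\chi_R^2t)$ and $v=(U-\bar u)/E$. Up to time $\tau_1$ we have $\psi(U-\bar u)=1$ wherever $\chi_R\neq0$. The stochastic integrals therefore cancel in It\^o's product rule, and
\[
\partial_tv=\Delta v+2\nabla\log E\cdot\nabla v+\frac{\Delta E}Ev+\frac{\Delta\bar u}E+\frac{f(U)-f(\bar u)}E.
\]
On $\mathcal E$ we have $C^{-1}\leq E\leq e^{\Lambda N}$ and $|\nabla E|+|\Delta E|+|\Delta\bar u|\leq C/R$, with $C$ independent of $R$. So for large $R$, Kato's inequality gives, weakly on $B_{3R}$,
\[
\partial_t|v|\leq\Delta|v|+2\nabla\log E\cdot\nabla|v|+C_f|v|+C/R,\qquad|2\nabla\log E|\leq1.
\]
Moreover, $|v|\leq\eta$ initially and $|v|\leq C$ on $\partial B_{3R}$. By the maximum principle,
\[
|v|\leq e^{C_ft}\Big(\eta+\frac{Ct}R+\frac{C\Psi}{\cosh(3R)}\Big).
\]
For large $R$ this is at most $2\eta e^{C_fT}$ on $\overline{B_{2R}}$. Hence $|U-\bar u|\leq\eta'/2$ there, which forces $\tau_1=\tau'$. On $B_R$ we have $\bar u=X^1$ and $E(\tau)\leq\frac12e^{-C_fT}$, and the claim follows.
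\end{proof}

\subsection{Proof of Theorem \ref{t:blow}}

\emph{Step 1: Rescaled attempts.} An attempt is specified by a stopping time $t_0$, a ball $B(x_0,r)$, an $\F_{t_0}$-measurable amplitude $M$, and two of the Brownian motions $w^n$. Let $(B,B')$ be the rescaled increments $M^\beta(w^n_{t_0+M^{-2\beta}t}-w^n_{t_0})$ of this pair, and put $R=rM^\beta/4$. The attempt lasts until time $t_0+M^{-2\beta}(\tau\wedge T)$. During it, the coefficient of the pair in $B(x_0,r)$ is
\[
M^{\beta+1}G_R\big(M^{2\beta}(t-t_0),\,M^\beta(x-x_0),\,y/M\big),
\]
and no other noise acts in this ball.

If the attempt succeeds, then $X^1_\tau=\lambda y_*$ with $\lambda\in[L,A]$. It is then followed at once by an attempt in $B(x_0,r/4)$ with amplitude $\lambda M$ and the same pair. If it fails, the noise in the ball is switched off. We call such a sequence a \emph{chain}.

Call an attempt \emph{prepared} if $|u(t_0)-My_*|\leq\eta M$ on its ball. The function $M^{-1}u(t_0+M^{-2\beta}t,x_0+M^{-\beta}x)$ solves the equation in Lemma \ref{l:attempt}. Hence a prepared attempt that succeeds is followed by a prepared one, provided that
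\begin{equation}\label{eq:proviso}
R\geq R_0\qquad\text{and}\qquad|u|_1\leq RM\ \text{ during the attempt}.
\end{equation}

\emph{Step 2: Construction of $g$.} Put $n=\lfloor L^\beta/(8d)\rfloor$. Since $p_0<1$, we have $L^\beta>16d$. Hence $n\geq L^\beta/(16d)$ and $pn^d>1$.

Let $M_1$ be large. Choose a small $t_1>0$ and a constant positive $u_0$ that the flow of $f$ carries to $M_1y_*$ in time $t_1$. Set $g=0$ before time $t_1$. Let $x_1=0$ and $r_1=\frac14$.

Generation $k\geq1$ starts at time $t_k$, with a ball $B(x_k,r_k)$ and an amplitude $M_k$. The ball contains $n^{dk}$ disjoint balls of radius $(dn)^{-k}r_k$. In each of them we start a chain with amplitude $M_k$, using disjoint pairs of Brownian motions. Elsewhere $g=0$. The generation ends at the first time $t_{k+1}$ at which some chain completes $k$ successes; ties are broken in a fixed order. All chains are then stopped. The ball and amplitude that the winning chain would use next define $B(x_{k+1},r_{k+1})$ and $M_{k+1}$. If all chains fail, we set $g=0$ from then on. Thus
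\begin{equation}\label{eq:gen}
r_{k+1}=(4dn)^{-k}r_k,\qquad M_{k+1}\geq L^kM_k,\qquad r_{k+1}M_{k+1}^\beta\geq2^kr_kM_k^\beta .
\end{equation}
Since $t_{k+1}-t_k\leq kTM_k^{-2\beta}$, the times $t_k$ have a finite limit $t_\infty$ if no generation fails. We set $g=0$ after $t_\infty$.

The coefficient $g$ is built from the Brownian motions alone and is progressively measurable. At each $(t,\omega,x)$ it is zero or belongs to a single attempt, say of amplitude $M$. As a function of $y$ it is then supported in a subset of $(0,\infty)^\ell$ on which $|y|\eqsim M$, and it has Lipschitz constant at most $CM^\beta$. So Assumption \ref{ass:main} holds. By homogeneity, $\|g_i(\cdot,y)\|_{\ell^2}\leq\Theta(y)$.

\emph{Step 3: With positive probability no generation fails.} By the strong Markov property and Brownian scaling, the chains of generation $k$ are independent given $\F_{t_k}$. If left running, each would complete $k$ successes with probability $p^k$. So the generation fails with conditional probability
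\[
(1-p^k)^{n^{dk}}\leq\exp\big(-(pn^d)^k\big).
\]
These bounds are less than $1$ and summable. Hence the event $\Omega_*$ that no generation fails has positive probability.

\emph{Step 4: Conclusion.} Up to the end of generation $k$, the coefficient $g$ vanishes for $|y|_1\geq A^kM_k$. Apply It\^o's formula to $\int(|u|_1-A^kM_k)_+^3$ from time $t_k$ on. By $\sum_if_i\leq0$ and induction on $k$, we get $|u|_1\leq A^kM_k$ during generation $k$.

By \eqref{eq:gen}, every attempt of generation $k$ has $M\geq M_k$ and
\[
R\geq\tfrac14(dn)^{-k}\,2^{k(k-1)/2}\,r_1M_1^\beta.
\]
If $M_1$ is large enough, this is at least $\max\{R_0,A^k\}$ for all $k$. So \eqref{eq:proviso} holds for every attempt.

The first attempts are prepared. On $\Omega_*\cap\{\sigma>t_\infty\}$, Step 1 therefore gives $|u(t_k,x_k)-M_ky_*|\leq\eta M_k$ for all $k$. This contradicts the continuity of $u$ at time $t_\infty$. Hence $\sigma\leq t_\infty<\infty$ a.s.\ on $\Omega_*$.\qed

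\section{Quadratic systems with mass control}\label{s:quad}

\begin{assumption}[Mass control]\label{ass:mass}
There is $M\geq0$ such that:
\begin{enumerate}[{\rm(1)}]
\item the distributions $\sum_k\partial_ka_i^{jk}$ and $(\div b_{n,i})_{n\geq1}$ are functions bounded by $M$, in $\R$ and in $\ell^2$ respectively;
\item $\sum_if_i(\cdot,y)\leq M\lb y\rb$ and $\|\sum_ig_i(\cdot,y)\|_{\ell^2}\leq M\lb y\rb$ for all $y\in[0,\infty)^\ell$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Global well-posedness -- Quadratic systems]\label{t:quadratic}
Suppose that Assumption \ref{ass:mass} and one of the following conditions hold:
\begin{enumerate}[{\rm(i)}]
\item $d\leq2$;
\item $b_{n,i}=b_n$ does not depend on $i$, and the differences $a_i-a_j$ are constant multiples of the identity.
\end{enumerate}
Then there is $h_0>2$, depending only on $d$, the $\nu_i$ and the supremum norms of $a$ and $b$, such that the solution is global whenever $h<h_0$.
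\end{theorem}

Condition (ii) covers both the It\^o and the Stratonovich form of Kraichnan's model, with arbitrary molecular diffusivities. The individual $g_i$ may have the critical growth $|y|^{3/2}$. For $d\geq3$ their sum may not, by case (A) of Theorem \ref{t:blow} with $h=2$.

\begin{theorem}[Blow-up for species-dependent transport]\label{t:quadblow}
Let $d\geq3$, $\ell=d+1$ and $g=0$. There are $\nu_0>0$, constant vectors $b_{n,i}$, a reaction $f$ with $\sum_if_i=0$, and a constant nonnegative $u_0$ with the following property. For $a_i=\nu_0I$, Assumption \ref{ass:main} holds with $h=2$, and $\P(\sigma<\infty)>0$.
\end{theorem}

Put $z=\lb u\rb$ and $\nu=\min_i\nu_i$. Theorem \ref{t:quadratic} rests on the following estimate.

\begin{proposition}[Subcritical Morrey estimate]\label{p:morrey}
Under Assumption \ref{ass:mass} and (i) or (ii), there is $\alpha\in(0,1)$, with the same dependence as $h_0$, such that
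\[
Z(t):=1+\sup_{x\in\T^d,\ 0<r\leq1/2}r^{2-d-\alpha}\int_{B(x,r)}z(t,x')\,\dd x'
\]
belongs a.s.\ to $L^p(s,\sigma\wedge T)$ for all $p<\infty$ and $0<s<T<\infty$.
\end{proposition}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{t:quadratic}]
Let $h<h_0:=1+\frac2{2-\alpha}$, and fix a time $t\in(0,\sigma)$. Covering by balls gives $\|e^{r\Delta}z\|_{L^\infty}\leq CZ(r\wedge1)^{-1+\alpha/2}$ for $r>0$. So for $\lambda\geq1$, the function $\phi=(\lambda-\Delta)^{-1}z$ satisfies $0<\phi\leq CZ\lambda^{-\alpha/2}$.

Let $k\geq2CZ\lambda^{1-\alpha/2}$. On $\{z>k\}$ we have $-\Delta\phi=z-\lambda\phi\geq\lambda\phi$. Testing with $(z-k)_+^2/\phi$ gives
\[
\lambda\int(z-k)_+^2\,\dd x\leq\int\frac{-\Delta\phi}\phi(z-k)_+^2\,\dd x\leq\int_{\{z>k\}}|\nabla z|^2\,\dd x .
\]
Let $\delta\in(0,1)$. Since $(h-1)(1-\alpha/2)<1$, we may take $\lambda=k^{h-1}/\delta$ for all $k\geq k_0:=C_\delta Z^N$, where $N=N(h,\alpha)$.

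Now fix $m>q$. Multiply the inequality by $\delta k^{m-3}$ and integrate over $k\in(k_0,\infty)$. On the left, keep only the levels $z/4<k<z/2$. This gives
\[
\int z^{m+h-1}\,\dd x\leq C\delta\int z^{m-2}|\nabla z|^2\,\dd x+(4k_0)^{m+h-1},
\]
with $C$ independent of $\delta$. For small $\delta$, \eqref{eq:crude} then yields
\[
\int\D_H\,\dd x\leq-c\big\|\nabla\sqrt{H(u)}\big\|_{L^2}^2+CZ^{N(m+h-1)}.
\]
The claim follows from Proposition \ref{p:morrey}, Lemma \ref{l:energy} with $V=0$, and \eqref{eq:criterion}.
\end{proof}

In the two proofs of Proposition \ref{p:morrey} we work on the event $\Gamma=\{\sigma>s,\ \|u(s)\|_{L^\infty}\leq n_0\}$, where $n_0$ is arbitrary.

\subsection{Proof of Proposition \ref{p:morrey} for $d\leq2$}
One can think of $z$ as the density of particles that share the noise $(w^n)$ and also diffuse independently. We show that a large number of them cannot all meet. The test function comes from the next lemma, where $|\cdot|_1$ is the $\ell^1$-norm.

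\begin{lemma}\label{l:norm}
For every $N\geq1$ there are $k\geq2$ and a norm $\phi$ on $\R^k$, smooth away from $0$, such that $\phi\,\Delta\phi\geq N|\nabla\phi|_1^2$.
\end{lemma}

\begin{proof}
For $r\geq1$ put $\phi_r(\eta)=(\frac1k\sum_j|\eta_j|^r)^{1/r}$. Let $r\geq2N+1$ be even, and put $\rho=(\phi_{r-2}/\phi_r)^{r-2}$. By the Cauchy-Schwarz inequality,
\[
|\nabla\phi_r|_1^2=(\phi_{r-1}/\phi_r)^{2r-2}\leq\rho .
\]
The numbers $t_j=\frac1k(\eta_j/\phi_r)^r$ add up to $1$, and direct differentiation gives
\[
\phi_r\Delta\phi_r=(r-1)\Big(\rho-k^{-2/r}\sum_jt_j^{2-2/r}\Big)\geq(r-1)(\rho-k^{-2/r}).
\]
Similarly $|\nabla\phi_2|_1\leq1$ and $\phi_2\Delta\phi_2=1-\frac1k\geq\frac12$.

Let $\delta=\frac1{8N}$, choose $k$ such that $(r-1)k^{-2/r}\leq\delta/4$, and put $\phi=\phi_r+\delta\phi_2$. Both summands are convex and $\phi\geq\phi_r\geq\phi_2$. Hence
\[
\phi\,\Delta\phi\geq\phi_r\Delta\phi_r+\delta\phi_2\Delta\phi_2\geq2N\rho+\tfrac\delta4=N(2\rho+2\delta^2)\geq N|\nabla\phi|_1^2.\qedhere
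\]
\end{proof}

\emph{Step 1: The equation for products of $z$.} Put $\bar a=z^{-1}(\nu I+\sum_iu_ia_i)$ and $\bar b_n=z^{-1}\sum_iu_ib_{n,i}$. By Jensen's inequality, $(\bar a,\bar b)$ satisfies Assumption \ref{ass:main}(2) with constant $\nu$. Summing the equations and integrating by parts, we find for smooth $\varphi$
\[
\dd\int z\varphi=\int z\,(\bar a:D^2\varphi+\bar c\cdot\nabla\varphi+e\varphi)\,\dd t+\sum_n\int z\,(-\bar b_n\cdot\nabla\varphi+e_n\varphi)\,\dd w^n .
\]
By Assumption \ref{ass:mass}, $\bar c$ and $\|(e_n)\|_{\ell^2}$ are bounded and $e=z^{-1}\sum_if_i\leq M$.

For smooth $\psi\geq0$ on $(\T^d)^{2k}$, put $Y=\int\psi(x_1,\dots,x_{2k})\prod_jz(x_j)\,\dd x$. Apply It\^o's product rule, first for trigonometric polynomials and then by approximation. The drift of $Y$ is at most
\[
\int\big(\mathcal A:D^2\psi+C|\nabla\psi|+C\psi\big)\prod_jz(x_j)\,\dd x .
\]
The matrix $\mathcal A$ has the blocks $\bar a(x_j)$ on the diagonal and $\frac12\sum_n\bar b_n(x_j)\otimes\bar b_n(x_{j'})$ off it. It is the sum of a nonnegative Gram matrix and the block diagonal matrix with blocks $(\bar a-\frac12\sum_n\bar b_n\otimes\bar b_n)(x_j)$. Hence $\mathcal A\geq\nu I$ as a quadratic form.

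We let $\psi$ depend only on the differences $\eta_j=x^1_{2j}-x^1_{2j-1}\in\T$, $1\leq j\leq k$, of the first coordinates. Then $\mathcal A:D^2\psi=\mathcal B:D^2_\eta\psi$, where $\mathcal B$ is symmetric and $\mathcal B\geq2\nu I$. The entries of $\mathcal B$ are bounded by a constant $\Lambda$ that depends only on $\nu$ and the supremum norms of $a$ and $b$, and not on $k$.

\emph{Step 2: The test function.} Take $k$ and $\phi$ from Lemma \ref{l:norm} with $N=1+2\Lambda/\nu$. Since $\phi$ is convex and $|\nabla\phi|_1$ is bounded below,
\[
\mathcal B:D^2(\phi^{-1})\leq\phi^{-3}\big(-2\nu\,\phi\,\Delta\phi+2\Lambda|\nabla\phi|_1^2\big)\leq-c\phi^{-3}.
\]
Let $\chi\in C_c^\infty((-\frac12,\frac12)^k;[0,1])$ equal $1$ on $[-\frac14,\frac14]^k$. Let $(\theta_l)$ be an increasing sequence of smooth, concave, nondecreasing functions that are eventually constant and satisfy $\theta_l(r)=r$ for $r\leq l$. Put $\psi=1+\chi\,\theta_l(\phi^{-1})$. On $[-\frac14,\frac14]^k$,
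\[
\mathcal B:D^2\psi+C|\nabla\psi|\leq\theta_l'(\phi^{-1})\,(-c\phi^{-3}+C\phi^{-2})\leq C.
\]
Elsewhere $\psi$ is bounded in $C^2$, uniformly for large $l$. So $e^{-Ct}Y$ is a nonnegative local supermartingale, with $C$ independent of $l$.

\emph{Step 3: Conclusion.} As $\phi^{-1}$ is locally integrable on $\R^k$, the value $Y(s)$ is bounded on $\Gamma$ uniformly in $l$. The maximal inequality and monotone convergence give
\[
Y_*:=\sup_{t\in[s,\sigma\wedge T)}\int\chi\,\phi^{-1}\prod_jz(t,x_j)\,\dd x<\infty\quad\text{a.s.\ on }\Gamma.
\]
If all the points $x_j$ lie in a ball of radius $r\leq\frac18$, then $\chi=1$ and $\phi\leq Cr$. Therefore $(\int_{B(x,r)}z)^{2k}\leq CrY_*$. Since $d\leq2$, this shows that $Z$ is a.s.\ bounded, with $\alpha=\frac1{2k}$.\qed

\subsection{Proof of Proposition \ref{p:morrey} for a common transport field}

\begin{lemma}[A self-similar supersolution]\label{l:kernel}
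Let $0<\mu_-\leq\mu_+$, and write $\rho=\tau+|x|^2$. There are $\alpha\in(0,1)$ and a smooth function $K$ on $(0,\infty)\times\R^d$ such that
\[
K\eqsim\tau\rho^{-d/2-\alpha},\qquad|\nabla K|\leq C\rho^{-1/2}K,\qquad\partial_\tau K\geq\mu\Delta K\ \text{ for all }\mu\in[\mu_-,\mu_+].
\]
Moreover, $K$, $\partial_\tau K$ and the spatial derivatives of $K$ are integrable in $x$, locally uniformly in $\tau$.
\end{lemma}

\begin{proof}
Let $L=4d\mu_+$ and $0<\epsilon<L$. Put $\rho_\lambda=\lambda\tau+|x|^2$ and
\[
K_0=\int_{\epsilon\tau}^{L\tau}(r+|x|^2)^{-d/2}\,\dd r.
\]
Since $\Delta(r+|x|^2)^{-d/2}=2d\,\partial_r[r(r+|x|^2)^{-d/2-1}]$, we have
\[
(\partial_\tau-\mu\Delta)K_0=L\rho_L^{-d/2}\Big(1-\frac{2d\mu\tau}{\rho_L}\Big)+\epsilon\rho_\epsilon^{-d/2}\Big(\frac{2d\mu\tau}{\rho_\epsilon}-1\Big).
\]
The first term is at least $\frac L2\rho_L^{-d/2}$. The second is nonnegative if $\rho_\epsilon\leq2d\mu_-\tau$. Otherwise $\rho_L\leq(1+2\mu_+/\mu_-)\rho_\epsilon$, and the second term is at least $-\frac L4\rho_L^{-d/2}$ once $\epsilon$ is small. Fix such an $\epsilon$. Then
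\[
(\partial_\tau-\mu\Delta)K_0\geq c\rho^{-d/2},\qquad K_0\eqsim\tau\rho^{-d/2},\qquad|\nabla K_0|\leq C\tau\rho^{-(d+1)/2}.
\]
For $K=\rho^{-\alpha}K_0$, the product rule gives $(\partial_\tau-\mu\Delta)K\geq(c-C\alpha)\rho^{-d/2-\alpha}$. This is positive for small $\alpha$. The other assertions follow from the formula for $K$.
\end{proof}

\emph{Step 1: Convolution with $K$.} By (ii) we can write $a_i=a+\mu_iI$, with constants $\mu_i$ whose minimum is $\mu_-=\nu/2$. Then $(a,b)$ satisfies Assumption \ref{ass:main}(2) with constant $\nu/2$. Let $\mu_+=\max_i\mu_i$ and $\mu=z^{-1}(\mu_-+\sum_i\mu_iu_i)\in[\mu_-,\mu_+]$. Summing the equations gives
\[
\dd z=\Big[\div(a\nabla z)+\Delta(\mu z)+\sum_if_i\Big]\dd t+\sum_n\Big[b_n\cdot\nabla z+\sum_ig_{n,i}\Big]\dd w^n .
\]
Fix deterministic $t_0\in(s,T]$ and $r\in(0,\frac12]$. For $t\in[s,t_0]$ put $\tau=t_0+r^2-t$ and $v(t)=K(\tau)*z(t)$, where the convolution is on $\R^d$. Lemma \ref{l:kernel} gives
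\[
(K*\Delta(\mu z)-\partial_\tau K*z)(x)=\int_{\R^d}\big(\mu(x')\Delta K-\partial_\tau K\big)(x-x')\,z(x')\,\dd x'\leq0 .
\]

Let $\mathbf c$ be a row of $a$, or the $\ell^2$-valued vector field $(b_n)$. Integration by parts gives
\begin{align*}
&\big(K*(\mathbf c\cdot\nabla z)-\mathbf c\cdot\nabla v\big)(x)\\
&\qquad=\int_{\R^d}\big[(\mathbf c(x')-\mathbf c(x))\cdot\nabla K(x-x')-K(x-x')\div\mathbf c(x')\big]z(x')\,\dd x'.
\end{align*}
Since $|x|^\gamma|\nabla K|\leq C\tau^{(\gamma-1)/2}K$ and $\tau\leq T+1$, this commutator is bounded by $C\tau^{(\gamma-1)/2}v$. With Assumption \ref{ass:mass}(2) we arrive at
\[
\dd v=\big[\div(a\nabla v+\Phi)+\varphi\big]\dd t+\sum_n\big[b_n\cdot\nabla v+\Psi_n\big]\dd w^n,
\]
where $\varphi\leq Mv$ and $|\Phi|+\|\Psi\|_{\ell^2}\leq C\tau^{(\gamma-1)/2}v$.

\emph{Step 2: Moments.} For $p\geq2$, It\^o's formula, parabolicity and Young's inequality give
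\[
\dd\int v^p\,\dd x\leq C_p\,\tau^{\gamma-1}\int v^p\,\dd x\,\dd t+\dd\mathcal M .
\]
The factor $\tau^{\gamma-1}$ is integrable over $[s,t_0]$, uniformly in $t_0$ and $r$. Also $\|K(\tau)\|_{L^1(\R^d)}\leq C\tau^{1-\alpha}$, so $v(s)\leq C$ on $\Gamma$. By localization, Gronwall's lemma and Fatou's lemma,
\[
\E\Big[\one_{\Gamma\cap\{\sigma>t_0\}}\int v(t_0)^p\,\dd x\Big]\leq C,
\]
with $C$ independent of $t_0$ and $r$.

\emph{Step 3: Conclusion.} Put $Z_r(t)=\sup_xr^{2-d-\alpha}\int_{B(x,r)}z(t)$. We have $K(r^2,\cdot)\geq cr^{2-d-2\alpha}$ on $B_{2r}$. Hence $v(t_0)\geq cr^{-\alpha}Z_r(t_0)$ on some ball of radius $r$, and Step 2 yields
\[
\E\big[\one_{\Gamma\cap\{\sigma>t_0\}}Z_r(t_0)^p\big]\leq Cr^{\alpha p-d}.
\]
For $p>d/\alpha$, sum over $r=2^{-j}$, $j\geq1$, and integrate over $t_0\in(s,T)$. Since $Z\leq1+C\sup_jZ_{2^{-j}}$, we obtain $\E[\one_\Gamma\int_s^{\sigma\wedge T}Z^p\,\dd t]<\infty$.\qed

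\subsection{Proof of Theorem \ref{t:quadblow}}
In a suitable moving frame, species $j\leq d$ will diffuse essentially along the $j$-th axis, and species $\ell$ will be almost at rest. The reaction uses this to compress the mass one coordinate at a time.

\emph{Step 1: The moving frame.} Let $L\geq8$ and $\nu_0\geq2$, both to be chosen. Put
\[
\beta=\sqrt{2(\nu_0-L^{-2})},\qquad\beta'=\sqrt{2(\nu_0-L^{-2}-1)},\qquad\delta=\beta-\beta'.
\]
For $n\leq d$ let $b_{n,i}=\beta e_n$ if $i\neq n$, and $b_{n,n}=\beta'e_n$. For $n>d$ let $b_{n,i}=0$. Assumption \ref{ass:main}(2) holds with $\nu_i=L^{-2}$, and $\delta\to0$ as $\nu_0\to\infty$.

Write $\mathbf w=(w^1,\dots,w^d)$ and $v(t,x)=u(t,x-\beta\mathbf w_t)$. By the It\^o-Wentzell formula for translations, $v_i$ satisfies Duhamel's formula pathwise, with the following propagators from time $s$ to time $t$.
\begin{itemize}
\item For $i=\ell$, the propagator is $e^{(t-s)L^{-2}\Delta}$.
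\item For $i\leq d$, it is $e^{(t-s)(L^{-2}\Delta+\partial_i^2)}$ followed by a shift of the mass by $\delta(w^i_t-w^i_s)e_i$.
\end{itemize}

Fix the path $\mathbf w$, and let $B$ and $B'$ be independent auxiliary Brownian motions in $\R^d$ and $\R$. The propagators are the transition operators of a particle that moves by $\sqrt2L^{-1}\dd B$ in state $\ell$, and by
\[
\sqrt2L^{-1}\dd B+(\sqrt2\,\dd B'+\delta\,\dd w^i)\,e_i
\]
in state $i\leq d$. Suppose that the reaction in this frame is $\sum_j(\lambda_{ji}v_j-\lambda_{ij}v_i)$, with bounded $\lambda_{ij}(t,x)\geq0$. Iterating Duhamel's formula then shows that $v$ evolves as the density of this particle when it jumps from state $i$ to state $j$ at rate $\lambda_{ij}$.

\emph{Step 2: One stage.} Let $Q=[-1,1]^d$. On the time interval $[0,d+1]$ we use the following rates, for $j=1,\dots,d$:
\begin{itemize}
\item $\lambda_{\ell j}=1$ if $t\in(j,j+\frac12]$ and $x\in3Q$;
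\item $\lambda_{j\ell}=L^2$ if $t\in(j+\frac12,j+1]$, $x\in3Q$ and $|x_j|\leq\frac1{2L}$.
\end{itemize}
All other rates vanish. We realize the jumps with Poisson clocks of rates $1$ and $L^2$. Start the particle in state $\ell$ at a point $x\in Q$. Let $\pi$ be the probability, for fixed $\mathbf w$, that at time $d+1$ it is in state $\ell$ and in $L^{-1}Q$.

The particle never jumps with probability at least $e^{-d}$, independently of $B$. So $\pi\geq c_2$ for all $\mathbf w$, where $c_2=c_2(d,L)>0$.

Suppose now that each $\delta w^j$ oscillates by at most $\frac1{8L}$ on $[0,d+1]$. We claim that $\pi\geq c_1$, where $c_1>0$ depends only on $d$. Consider the following events.
\begin{itemize}
\item Each coordinate of $\sqrt2L^{-1}B$ oscillates by at most $\frac1{8L}$ on $[0,d+1]$.
\item For each $j$, the first clock rings in $(j,j+\frac12]$, say first at time $\varrho_j$. The process $Y^j_t=x_j+\sqrt2(B'_t-B'_{\varrho_j})$ vanishes at some time in $[j+\frac12,j+\frac34]$. After the first such time it stays in $[-\frac1{4L},\frac1{4L}]$ for a time $L^{-2}$, and the second clock rings during that time.
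\end{itemize}
These $d+1$ events are independent. By Brownian scaling, their probabilities are bounded below in terms of $d$ alone.

Suppose that they all occur. Then the particle enters state $j$ at time $\varrho_j$. While it is in that state, its $j$-th coordinate stays within $\frac1{4L}$ of $Y^j$, and its other coordinates stay in $[-2,2]$. So it returns to state $\ell$ before time $j+1$, at a point whose $j$-th coordinate is at most $\frac1{2L}$ in modulus. Afterwards that coordinate changes by at most $\frac1{8L}$. This proves the claim.

Let $\Xi=c_1$ if the oscillation bound on $\delta\mathbf w$ holds, and $\Xi=c_2$ otherwise. Since $d\geq3$, we can fix $L$ with $c_1L^{d-2}>1$. We then take $\nu_0$ so large that
\begin{equation}\label{eq:drift}
\E\log\Xi>-(d-2)\log L .
\end{equation}

\emph{Step 3: The reaction.} Let $r_k=L^{-k}$, $t_1=1$, $t_{k+1}=t_k+(d+1)r_k^2$ and $t_\infty=\lim_kt_k$. On $(t_k,t_{k+1}]$ we use the rescaled rates
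\[
\lambda^k_{ij}(t,x)=r_k^{-2}\lambda_{ij}\big(r_k^{-2}(t-t_k),\,x/r_k\big),
\]
extended periodically in $x$. We define
\[
f_i(t,x,y)=\min\{1,r_k^2|y_\ell|\}\sum_j\big(\lambda^k_{ji}\,y_j-\lambda^k_{ij}\,y_i\big),
\]
where the rates are evaluated at $(t,x+\beta\mathbf w_t)$. Outside $(t_1,t_\infty)$ we put $f=0$. Then $\sum_if_i=0$ and Assumption \ref{ass:main}(4) holds. The function $\min\{r_k^{-2},|y_\ell|\}$ is $1$-Lipschitz and at most $|y_\ell|$, so Assumption \ref{ass:main}(3) holds with $h=2$. We take $u_0=(0,\dots,0,M_0)$ with a constant $M_0>0$.

\emph{Step 4: Conclusion.} Let $\Xi_k$ be the variable $\Xi$ computed from the rescaled increments of $\mathbf w$ on $[t_k,t_{k+1}]$. These variables are independent and identically distributed. On $\{\sigma>t_\infty\}$, put $m_k=\int_{r_kQ}v_\ell(t_k)\,\dd x$.

On $(t_k,t_{k+1}]$ we have $\partial_tv_\ell\geq L^{-2}\Delta v_\ell-r_k^{-2}v_\ell$. Hence there is $c_3=c_3(d,L)>0$ such that
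\begin{equation}\label{eq:lower}
v_\ell\geq c_3r_k^{-d}m_k\quad\text{on }[t_k+r_k^2,t_{k+1}]\times3r_kQ .
\end{equation}
This set contains the support of the rates $\lambda^k_{ij}$. If $c_3r_k^{2-d}m_k\geq1$, the minimum in the definition of $f$ therefore equals $1$ wherever a rate is nonzero. Steps 1 and 2 then give $m_{k+1}\geq\Xi_km_k$.

By \eqref{eq:drift} and the strong law of large numbers, $r_k^{2-d}\prod_{l<k}\Xi_l\to\infty$ a.s. Since $m_1=M_0(2r_1)^d$, for large $M_0$ the event
\[
\Omega_*=\Big\{c_3\,r_k^{2-d}\,M_0(2r_1)^d\prod_{l<k}\Xi_l\geq1\ \text{ for all }k\geq1\Big\}
\]
has positive probability. On $\Omega_*\cap\{\sigma>t_\infty\}$, induction and \eqref{eq:lower} give $v_\ell(t_{k+1},0)\geq r_k^{-2}$ for all $k$. This contradicts the continuity of $u$ at time $t_\infty$. Hence $\sigma\leq t_\infty$ a.s.\ on $\Omega_*$.\qed

\end{document}
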